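# Info-Clustering with a Near-Quadratic Number of Entropy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the info-clustering of $n$ random variables can be computed, to any prescribed resolution, from nearly $n^2$ joint entropies. The best earlier bound was nearly $n^3$. The algorithm is randomized and applies to the principal sequence of partitions of any submodular function. For integer entropies it is exact, and its query complexity is optimal up to a factor polylogarithmic in $n$ and in the entropies.

## I. Introduction

Info-clustering groups random variables whose multivariate mutual information (MMI) exceeds a threshold. Chan, Al-Bashabsheh, Zhou, Kaced and Liu [1] proved that the clusters at all thresholds are given by the principal sequence of partitions (PSP) of the entropy function. They deduced that $n$ variables can be clustered with $O(n^2)$ submodular function minimizations (SFMs).

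> We show that the whole hierarchy costs little more than a single SFM, at the best known cost of that problem. Nearly $n^2$ entropy evaluations suffice, and order $n^2$ are necessary.

### A. Motivation: The cost of an entropy

Without a simplifying model, each joint entropy has to be computed or estimated separately, and this can be expensive. It is therefore natural to count how many entropies an algorithm requests. The same question arises for the secret key capacity and the minimum rate of communication for omniscience, both of which are determined by the first critical value of the PSP [1], [5].

### B. Contributions

The PSP was introduced by Narayanan [2], and the algorithm in [1] follows Nagano, Kawahara and Iwata [3]. An agglomerative alternative appeared in [4]. The closest result to ours is that of Ding, Sadeghi and Rakotoarivelo [5], who used parametric minimization to reduce the cost to $O(n)$ times that of an SFM. The best known bound for one SFM is $O(n^2\log n)$ queries, recently achieved in strongly polynomial time by Ene and Nguyen [6]. Even with this bound substituted, [5] needs nearly $n^3$ queries. The standard greedy algorithm uses $n$ minimizations for a single threshold.

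More is known for special functions. For graphs, Kolmogorov [7] computed the PSP with $n$ parametric flows. Chandrasekaran and Sagar [8] recently obtained almost-linear time, building on the directed minimum cut algorithm of [9]. These methods use the edges of the graph. For symmetric submodular functions, a nontrivial minimizer can be found with nearly $n^2$ queries by isolating cuts [10], [11], a method that relies on symmetry. Without symmetry, a quadratic lower bound was proved in [12], and the usual algorithm needs $O(n)$ minimizations.

Our results are as follows.

1. The PSP of any submodular function can be computed to resolution $\epsilon$ with $n^2$ queries, times a factor polylogarithmic in $n$ and in the precision (Theorem 2.1 and Corollary 2.1).
2. Order $n^2$ queries are necessary for finite linear sources, even to compute the MMI alone (Proposition 2.2).
3. The same upper and lower bounds hold for minimizing an integer submodular function over nonempty sets (Corollary 5.1).

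Several ingredients are borrowed. Nested minimizers go back to Topkis [13]. Adding a linear term to keep minimizers small is familiar from local flow algorithms [14], and small minimizers are exploited in another way in [15]. Sampling at geometrically spaced rates is used in [10], [11]. Inequality (B.2) is a sampling lemma in the spirit of [16], [17]. The final recursion on the threshold uses restriction and contraction as in [2], [8]. The new part is the covering procedure of §III, which replaces $n$ large minimizations by roughly $(n/k)^2$ minimizations of size $k$, for each dyadic $k$.

**Organization:** The problem and the main result are stated in §II. The covering procedure is developed in §III and applied to clustering in §IV. Further consequences are in §V, and the longer proofs are in the appendices.

**Notations:** For a vector $x$, we write $x(S)=\sum_{v\in S}x_v$. For a set function $f$ and a partition $\mathcal P$, we write $f[\mathcal P]=\sum_{C\in\mathcal P}f(C)$. The relation $\mathcal P\preceq\mathcal P'$ means that $\mathcal P$ refines $\mathcal P'$. A function on nonempty sets is *intersecting submodular* if the submodular inequality holds for every two sets that intersect. Algorithms use exact real arithmetic.

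## II. Query formulation of info-clustering

### A. Principal sequence of partitions

Let $|V|=n\ge2$, and let $h$ be a submodular function on $V$ with $h(\emptyset)=0$. The case of interest is $h(S)=H(\mathsf Z_S)$. The MMI of $\mathsf Z_S$ is
$$I(\mathsf Z_S)=\min_{\mathcal P}\frac{h[\mathcal P]-h(S)}{|\mathcal P|-1},$$
where $\mathcal P$ ranges over partitions of $S$ into at least two blocks. The *clusters* at threshold $\gamma$ are the maximal sets $S$ with $|S|\ge2$ and $I(\mathsf Z_S)>\gamma$.

Call a partition of $V$ *$\eta$-optimal at $\gamma$* if it minimizes $h[\mathcal P]-\gamma|\mathcal P|$ to within $\eta$, and *optimal* if $\eta=0$.

**Proposition 2.1** ([2], [1, §III])**.** *There are partitions $\{V\}=\mathcal P_0\succ\dots\succ\mathcal P_N$, ending with the partition into singletons, and critical values $\gamma_1<\dots<\gamma_N$, such that $\mathcal P_k$ is optimal exactly for $\gamma_k\le\gamma\le\gamma_{k+1}$. Here $\gamma_0=-\infty$ and $\gamma_{N+1}=\infty$. Moreover,*
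$$\gamma_k=\frac{h[\mathcal P_k]-h[\mathcal P_{k-1}]}{|\mathcal P_k|-|\mathcal P_{k-1}|}.\tag{2.1}$$
*For an entropy function, $\gamma_1=I(\mathsf Z_V)$, and the clusters at $\gamma\in[\gamma_k,\gamma_{k+1})$ are the non-singleton blocks of $\mathcal P_k$.*

This sequence is the PSP. Let
$$J=\sum_{v\in V}h(\{v\})-h(V)$$
be the total correlation. Submodularity gives $\gamma_1\ge0$, and (2.1) gives $\sum_k\gamma_k(|\mathcal P_k|-|\mathcal P_{k-1}|)=J$. Hence all critical values lie in $[0,J]$.

### B. A lower bound

**Example 2.1.** Let $n\ge3$, let $q>n$ be prime, and let $\mathsf X,\mathsf Y$ be independent and uniform on $\mathbb F_q$. Put $\mathsf Z_v=\mathsf X+v\mathsf Y$ for $v=1,\dots,n$. With logarithms to base $q$, we have $h(S)=\min\{|S|,2\}$. It follows that $I(\mathsf Z_S)=(|S|-2)/(|S|-1)$, so $V$ is the only cluster.

Now choose a pair $u<v$ and replace $\mathsf Z_v$ by a copy of $\mathsf Z_u$. Exactly one entropy changes: $h(\{u,v\})$ becomes $1$. The pair has MMI $1$. Every larger set $S$ containing it has MMI at most $(|S|-3)/(|S|-2)$, as we see by partitioning $S$ into the pair and singletons. Thus the pair becomes a cluster, and $I(\mathsf Z_V)$ decreases.

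**Proposition 2.2.** *For $n\ge3$, a randomized algorithm that computes the clusters, or only $I(\mathsf Z_V)$, with success probability at least $2/3$ needs at least $\frac13\binom n2$ entropy queries in the worst case.*

*Proof.* Run an algorithm with at most $t$ queries on the first source of Example 2.1. It queries a uniformly random pair with probability at most $t/\binom n2$. Unless it does so, its output is unchanged when that pair is modified. The correct answers differ, so this probability is at least $1/3$. ∎

### C. The main result

A *call* finds any minimizer of an intersecting submodular function over $\{S:B\subseteq S\subseteq U\}$, where $B\ne\emptyset$. This is an ordinary SFM, and its *size* is $|U|$. A direct evaluation counts as a call of size one. The *load* of an algorithm is the sum of the squares of the sizes of its calls.

In the next theorem, each function to be minimized comes from $h$ by treating some groups of variables as single elements, scaling, and adding known constant and linear terms. Evaluating it takes one query to $h$.

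**Theorem 2.1.** *Let $\epsilon>0$ and $\Lambda=\lceil\log_2(2+J/\epsilon)\rceil$. There is a randomized algorithm with load*
$$\Lambda^2n^2\log^{O(1)}(n\Lambda),\tag{2.2}$$
*and with additional work polynomial in $n$ and $\Lambda$, that returns the following with probability at least $1-n^{-2}$:*

- *a subsequence $\mathcal Q_0\succ\dots\succ\mathcal Q_r$ of the PSP, starting with $\{V\}$ and ending with the singletons;*
- *for each $k\ge1$, an interval of length at most $\epsilon$ that contains all the critical values through which the PSP passes between $\mathcal Q_{k-1}$ and $\mathcal Q_k$.*

*If distinct critical values differ by more than $\epsilon$, the output is the entire PSP, and (2.1) gives the critical values exactly.*

The proof is completed in §IV. Ene and Nguyen [6] give a deterministic algorithm that exactly minimizes a real submodular function on $k$ elements with $O(k^2\log k)$ evaluations and polynomially many arithmetic operations. Using it for the calls gives the following.

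**Corollary 2.1.** *The output of Theorem 2.1 can be obtained with (2.2) queries and polynomially many operations. If $h$ is integer valued, the exact PSP can be obtained with*
$$n^2\log^2(n+J)\,\log^{O(1)}\!\big(n\log(2+J)\big)$$
*queries. In particular, the randomized query complexity of info-clustering for polynomially bounded integer entropies is $n^2$, up to a polylogarithmic factor.*

*Proof.* In the integer case the critical values have denominators less than $n$, so we may take $\epsilon=n^{-2}$. The lower bound is Proposition 2.2. ∎

## III. Covering the dense sets

### A. Dense sets

In this section $V$ is any finite set, and $\phi$ is intersecting submodular with
$$0\le\phi(S)\le M|S|.\tag{3.1}$$
We are given positive integer weights $w_v$ with total $W=2^d$, a number $\alpha>0$, and an integer $\ell\ge d+1$ that controls the error probability.

**Theorem 3.1 (Covering).** *Put $\sigma=1+\lceil\log_2(1+M/\alpha)\rceil$. With load $\sigma W^2\ell^{O(1)}$, one can find a family $\mathcal N$ of nonempty sets such that*
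$$\sum_{C\in\mathcal N}\phi(C)\le260\,\ell^8\alpha W\tag{3.2}$$
*and, except with probability $O(\sigma W^22^{-\ell/2})$,*
$$\phi(S)\ge\alpha\,w\Big(S\setminus\bigcup\mathcal N\Big)\quad\text{for all nonempty }S.\tag{3.3}$$

**Definition 3.1.** A nonempty set $K$ is *dense* if $\phi(K)\le\alpha w(K)$ and $\phi(K)-\phi(K')\le\alpha w(K\setminus K')$ for every nonempty $K'\subseteq K$.

**Proposition 3.1.** *If $Z$ is the union of all dense sets, then $\phi(S)\ge\alpha w(S\setminus Z)$ for all nonempty $S$.*

*Proof.* Let $K$ minimize $\phi(K)-\alpha w(K\setminus Z)$ over nonempty sets, and suppose that the minimum is negative. Then $\phi(K)\le\alpha w(K)$. Comparing $K$ with its nonempty subsets shows that it is dense. Thus $K\subseteq Z$, which gives $\phi(K)<0$, contrary to (3.1). ∎

For the analysis, fix at most $|V|$ dense sets whose union is $Z$, and call them the *targets*. To obtain (3.3), it suffices to cover every target.

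### B. Scaffolds

The algorithm works through a decreasing sequence of scales $\beta\ge\alpha$. The *cost* of a set at scale $\beta$ is
$$c_\beta(S)=\phi(S)/\beta+w(S).$$
Costs are intersecting submodular, and they satisfy
$$|S|\le c_\beta(S)\le2c_{2\beta}(S).\tag{3.4}$$
Since they are nonnegative, the union of two intersecting sets costs at most the sum of their costs. For a target $K$ and nonempty $K'\subseteq K$,
$$c_\beta(K)\le2w(K),\qquad c_\beta(K)-c_\beta(K')\le2w(K\setminus K').\tag{3.5}$$

A *draw* chooses an element $v$ with probability $w_v/W$, independently of all earlier choices. At the start, for each $i=0,\dots,d$, make $\ell W/2^i$ draws. Those with weight at most $2^i$ are the *seeds of level $i$*. Repeated draws count as different seeds.

A target $K$ contains a seed of level $\lceil\log_2w(K)\rceil$, except with probability $e^{-\ell/2}$. When it does, designate one such seed as the seed of $K$.

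**Definition 3.2.** A *scaffold at scale $\beta$* is a forest of rooted trees. Each node carries a level in $\{0,\dots,d\}$ and a nonempty subset of $V$. The roots are called *top nodes*, and their sets *top sets*. We require:

- **(S1)** The leaves correspond to distinct seeds. A leaf has the level of its seed, and its set contains that seed. Every other node has one or two children, each one level lower, and its set contains theirs. At most $W/2^i$ nodes of level $i$ are only children.
- **(S2)** The set of a node of level $i$ has cost at most $130\ell^4(i+1)2^i$.
- **(S3)** Top nodes of the same level $i<d$ have disjoint sets.

The scaffold is *good* if, for every target $K$, the seed of $K$ is a leaf of a tree whose top set contains $K$.

Write $\lambda=130\ell^5$, so that a set of level $i$ costs at most $\lambda2^i$.

**Lemma 3.1.** *A scaffold has at most $2\ell^2W/2^i$ nodes of level $i$. Each element belongs to the sets of at most $3\ell^2$ top nodes.*

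*Proof.* Let $n_i$ be the number of nodes of level $i$. Counting leaves and parents gives $n_0\le\ell W$ and
$$n_{i+1}\le\frac{\ell W}{2^{i+1}}+\frac{n_i+W/2^i}{2}.$$
Hence $2^in_i\le(i+1)(\ell+1)W\le2\ell^2W$. By (S3), an element belongs to at most $d+n_d\le3\ell^2$ top sets. ∎

The bound on $n_i$ uses the restriction on only children just at levels below $i$. We can therefore use it while a scaffold is being built from the bottom up.

### C. Local minimization

Suppose that we have an *old* scaffold at scale $2\beta$. The *home* of one of its seeds is the top set of the tree containing that seed. Given a home $U$, a nonempty set $B\subseteq U$ and a *reward vector* $y\ge0$, *problem $(B,y)$* is
$$\text{minimize }c_\beta(S)-y(S)\quad\text{subject to }B\subseteq S\subseteq U.$$
If $T$ is a minimizer and $B\subseteq X\subseteq U$, then
$$c_\beta(X\cup T)-c_\beta(X)\le c_\beta(T)-c_\beta(T\cap X)\le y(T\setminus X).\tag{3.6}$$
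The first inequality is submodularity, and the second holds because $T\cap X$ is feasible.

A *request of level $i$* is a set $B$ with a specified seed in $B$. The seed must be an old leaf of level at most $i$. The set $B$ must lie in some subset of that seed's home whose cost at scale $\beta$ is at most $2\lambda2^i$.

**Lemma 3.2.** *Given at most $2\ell^2W/2^i$ requests of level $i$, and at most $W/2^i$ reward vectors each of total at most $32\cdot2^i$, one can solve problem $(B,y)$ for every request $B$ and every reward vector $y$ with total load $W^2\ell^{O(1)}$.*

*Proof.* See Appendix A. ∎

The purpose of the scaffold is to make this lemma possible. It groups the requests so that their unions are cheap. By (3.4), the corresponding minimizers are small, and they can serve as ground sets for further calls.

### D. Passing to the next scale

We build the new scaffold by growing sets from the seeds. Until the last step, all leaves below a new node come from one old tree, and the set of the node stays inside their common home.

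A *sweep at level $i$* consists of stages $j=i,i-1,\dots,0$. Stage $j$ makes $W/2^j$ fresh draws and divides them into $W/2^i$ batches of equal size. Each draw contributes reward $32\cdot2^j$ to the drawn element. Thus each batch gives a reward vector of total $32\cdot2^i$. All nodes of level $i$ use the same draws.

A node that begins the stage with set $B$ obtains a minimizer $T$ of problem $(B,y)$ for each batch $y$. It then processes the batches in turn. If its current set is $X$, it *pays* $y(T\setminus X)$ and replaces $X$ by $X\cup T$. By (3.6), the increase in cost is at most the payment. As soon as its total payments exceed $96\ell^42^i$, the node *overflows* and takes no further part in the sweeps.

**Algorithm 1: From scale $2\beta$ to scale $\beta$.** For $i=0,\dots,d$, perform steps 1–3.

1. For each old leaf of level $i$, with seed $s$, solve problem $(\{s\},0)$. If the minimum is at most $2^{i+1}$, create a new leaf for $s$ whose set is the minimizer.
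2. Run $\ell$ sweeps on all new nodes of level $i$. Those that do not overflow become top nodes.
3. Among the overflowing nodes from each old tree, choose a maximal collection of disjoint pairs of nodes whose sets intersect. Give each pair a parent carrying the union of the two sets. Give each unpaired overflowing node a parent carrying the same set.

Then perform step 4 for $i=0,\dots,d-1$.

4. While two top nodes of level $i$ have intersecting sets, give them a common parent carrying the union.

All minimizations in steps 1 and 2 are done by Lemma 3.2.

**Lemma 3.3.** *Let $K$ be a target with $w(K)\le2^i$. Suppose that a node of level $i$ begins step 2 with a set that meets $K$, and that its home contains $K$. The probability that it neither overflows nor ends with a set containing $K$ is at most $W2^{-\ell}$.*

*Proof.* See Appendix B. ∎

**Lemma 3.4.** *Algorithm 1 has load $W^2\ell^{O(1)}$ and produces a scaffold at scale $\beta$. If the old scaffold is good, then the new one is good except with probability $\ell W^22^{-\ell}$.*

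*Proof.* See Appendix C. ∎

*Proof of Theorem 3.1.* Start at the least scale $\beta=2^k\alpha\ge M$ with $k$ a nonnegative integer. Make every seed a leaf with a singleton set. At each level below $d$, pair the nodes arbitrarily, leaving at most one only child, and give each parent the union of its children's sets. Finally, replace every set of level $d$ by $V$.

A set of level $i$ has weight at most $2^i$, and so has cost at most $2^{i+1}$ by (3.1). All top nodes have level $d$. This is therefore a scaffold, and it is good if every target has a seed.

Apply Algorithm 1 until the scale is $\alpha$, and return the top sets. Lemma 3.1 and (S2) give
$$\sum_{C\in\mathcal N}\phi(C)\le\alpha\sum_{i=0}^d\frac{2\ell^2W}{2^i}\lambda2^i\le260\ell^8\alpha W.$$
The final scaffold is good except with probability at most $We^{-\ell/2}+\sigma\ell W^22^{-\ell}$. When it is good, Proposition 3.1 gives (3.3). ∎

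## IV. Clustering by covering

### A. Dilworth truncation

We first treat a single threshold. A vector $x$ is *feasible* for $\phi$ if $x(S)\le\phi(S)$ for all nonempty $S$. In that case $x(V)\le\phi[\mathcal P]$ for every partition $\mathcal P$.

**Theorem 4.1.** *Let $\phi$ be intersecting submodular on $m$ elements, satisfy (3.1), and have $\phi(V)\le G$. Let $\eta>0$, let $\ell\ge\log_2(12m)$ be an integer, and put $\tau=\log_2(2+G/\eta)\log_2(2+M/\eta)$. With load $\tau m^2\ell^{O(1)}$, one can find a feasible $x$ and a partition $\mathcal P$ with*
$$\phi[\mathcal P]\le x(V)+\eta,$$
*except with probability $\tau m^2\ell^{O(1)}2^{-\ell/2}$.*

*Proof.* If $G\le\eta$, return $x=0$ and $\{V\}$. Otherwise maintain a feasible $x\ge0$, initially zero. The residual function $\psi(S)=\phi(S)-x(S)$ then satisfies (3.1). An *attempt* with parameter $\alpha$ starts with $A=V$ and repeats the following steps while $A$ is nonempty.

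1. Give weight $\lceil m/|A|\rceil$ to the elements of $A$ and weight $1$ to the others. Increase one weight so that the total is a power of two, at most $6m$.
2. Apply Theorem 3.1 to $\psi$, and put $A'=A\setminus\bigcup\mathcal N$.
3. If $|A'|>|A|/2$, add $\alpha w_v$ to $x_v$ for every $v\in A'$ and end the attempt. Otherwise replace $A$ by $A'$.

Assume that every covering satisfies (3.3). If the attempt raises $x$, then $x$ remains feasible, and $x(V)$ increases by more than $\alpha m/2$.

Otherwise $A$ becomes empty within $\ell$ rounds. The sets found then cover $V$, and their $\psi$-values sum to at most $L\alpha m$, where $L=1560\ell^9$. Replacing two intersecting sets by their union does not increase this sum. We therefore obtain a partition with $\psi[\mathcal P]\le L\alpha m$.

Begin with $\alpha=G/m$ and repeat attempts. Whenever an attempt produces a partition, stop if $L\alpha m\le\eta$, and otherwise halve $\alpha$.

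When $\alpha$ first takes a given value, we have a partition whose residual sum is at most $2L\alpha m$. Each raise lowers this sum by more than $\alpha m/2$, and the sum stays nonnegative. Hence there are at most $4L$ raises for each value of $\alpha$.

There are $O(\log(2+LG/\eta))$ values of $\alpha$, all at least $\eta/(2Lm)$. Summing the bounds of Theorem 3.1 proves the result. ∎

### B. The whole sequence

Approximately optimal partitions are still nested when their thresholds are far enough apart. This lets us recover exact members of the PSP.

**Lemma 4.1.** *If $\mathcal P$ is $\eta$-optimal at $\gamma$, $\mathcal P'$ is $\eta'$-optimal at $\gamma'$, and $\gamma'-\gamma>\eta+\eta'$, then $\mathcal P'\preceq\mathcal P$.*

*Proof.* Suppose that a block $K$ of $\mathcal P'$ meets exactly the blocks $C_1,\dots,C_r$ of $\mathcal P$, where $r\ge2$. Adding these blocks to $K$ one at a time, submodularity gives
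$$h\Big(\bigcup_tC_t\Big)-\sum_th(C_t)\le h(K)-\sum_th(K\cap C_t).$$
Merging the $C_t$ improves $\mathcal P$ by at most $\eta$, so the left side is at least $-\eta-(r-1)\gamma$. Splitting $K$ improves $\mathcal P'$ by at most $\eta'$, so the right side is at most $\eta'-(r-1)\gamma'$. Thus $(r-1)(\gamma'-\gamma)\le\eta+\eta'$, a contradiction. ∎

*Proof of Theorem 2.1.* We process intervals $[a,b]$ together with members $\mathcal Q_a\succeq\mathcal Q_b$ of the PSP that are optimal at $a$ and $b$, respectively. Initially the interval is $[0,J]$, with $\{V\}$ and the singletons.

Discard the interval if its two partitions are equal. Otherwise, if $\Delta=b-a\le\epsilon$, output it. By Proposition 2.1, it contains all the critical values between its two partitions. Now suppose that $\Delta>\epsilon$.

*Approximate partitions.* For $a<\gamma<b$, Lemma 4.1 places every optimal partition between $\mathcal Q_b$ and $\mathcal Q_a$. We can therefore optimize separately in each block $C$ of $\mathcal Q_a$ that is split by $\mathcal Q_b$. Use as ground set the $m\ge2$ blocks of $\mathcal Q_b$ inside $C$, and define
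$$\phi(S)=h\Big(\bigcup_{D\in S}D\Big)-\gamma-\sum_{D\in S}\big(h(D)-b\big).$$
The value $\phi[\mathcal P]$ differs by a constant from the objective of the corresponding partition of $C$.

Optimality of $\mathcal Q_b$ at $b$ gives $\phi(S)\ge b-\gamma\ge0$. Subadditivity of $h$ gives $\phi(S)\le J|S|$. Optimality of $\mathcal Q_a$ at $a$ shows that $\phi$ of the whole ground set is at most $a-\gamma+m\Delta\le n\Delta$. Applying Theorem 4.1 with accuracy $\eta/n$ in each such block thus gives an $\eta$-optimal partition of $V$.

*An exact partition.* Put $p=\lceil\log_2n\rceil$. Divide the middle half of $[a,b]$ into $2^p$ equal steps of length $\delta$, and take $\eta=\delta/3$. By Lemma 4.1, the approximate partitions at these grid points are nested.

The numbers of blocks at the two ends of the grid differ by less than $2^p$. Bisect $p$ times, always keeping a half with the smaller difference. We obtain two adjacent grid points with the same partition, having computed only $p+2$ approximate partitions.

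Let $\gamma$ be the midpoint of these two points. Since $\delta/2>\eta$, Lemma 4.1 shows that every optimal partition at $\gamma$ equals their common partition. This partition therefore belongs to the PSP. Continue with $[a,\gamma]$ and $[\gamma,b]$.

*Load and error probability.* Interval lengths shrink by a factor of at least $4/3$, so the depth is $O(\Lambda)$. At any one depth, the numbers $m-1$ sum to at most $n-1$. Consequently, the numbers $m^2$ sum to at most $4n^2$.

The accuracy $\eta/n$ is at least $\Delta/(12n^2)$, so every application of Theorem 4.1 has $\tau=O(\log n\,(\Lambda+\log n))$. The total load is thus $\Lambda^2n^2(\ell\log n)^{O(1)}$, and the failure probability is at most an expression of the same form times $2^{-\ell/2}$. Taking $\ell$ to be a sufficiently large multiple of $\log(n\Lambda)$ gives the stated bounds.

All other steps are polynomial bookkeeping. To make the resource bounds hold even when a covering fails, abort if they are exceeded. ∎

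## V. Applications

### A. Source models

Finite linear sources, and hypergraphical sources with integer weights, have integer entropies in suitable units. Corollary 2.1 gives their exact clusters and MMI.

The proof never uses monotonicity of $h$. Theorem 2.1 therefore also applies to differential entropy. For a nondegenerate Gaussian source, each query is a log-determinant. For any source, the first output interval locates $I(\mathsf Z_V)$ to within $\epsilon$.

### B. Nontrivial minimizers

**Corollary 5.1.** *Let $f$ be an integer-valued submodular function on $n\ge3$ elements with $|f|\le F$, where $F\ge1$ is an integer. A minimizer over nonempty sets, or over nonempty proper sets, can be found with probability at least $1-n^{-2}$ using $n^2\log^{O(1)}(nF)$ queries. Computing either minimum value requires $\Omega(n^2)$ queries, even for $F=O(n)$.*

*Proof.* We use the standard device of lowering singleton values (compare [18]). For an integer $t\in[-F,F+1]$, put
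$$f^t(S)=f(S)-t\quad(|S|\ge2),\qquad f^t(\{v\})=\min\{0,f(\{v\})-t\}.$$
This function is intersecting submodular, because two intersecting sets that are not nested both have at least two elements.

Some partition has negative $f^t$-sum if and only if some nonempty set has $f$-value below $t$. Any negative block is such a set. The function $f^t(S)+(2F+1)|S|$ satisfies (3.1) with $M=4F+1$, and the shift adds the same constant to all partition sums.

By integrality, Theorem 4.1 with $\eta=1/2$ finds an optimal partition. Binary search on $t$ then finds a nonempty minimizer. For proper sets, fix $v$ and apply this procedure on $V\setminus\{v\}$ to both $f$ and $S\mapsto f(V\setminus S)$. Take $\ell$ to be a large multiple of $\log(nF)$ and use [6] for the calls.

For the lower bound, take $f(S)=(n-1)h(S)-|S|$ in Example 2.1. Both minima are $n-2$ for the first source and $n-3$ for a modified source. The proof of Proposition 2.2 applies. ∎

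## VI. Conclusion

The number of entropy queries needed for info-clustering is quadratic in the number of variables, up to logarithmic factors in the size and precision of the instance. The saving comes from sharing the large minimizations among many small ones.

Two limitations remain. The algorithm is randomized and may err with small probability. Its bound also contains the precision factor $\Lambda^2$, whereas the algorithms of [1], [5] are deterministic and exact for arbitrary real entropies. We have not proved a near-quadratic bound independent of precision, and our bound gives no improvement once $\Lambda$ reaches about $\sqrt n$. The powers of the logarithms are large and have not been optimized.

## Appendix A: Proof of Lemma 3.2

Add zero vectors so that there are exactly $W/2^i$ reward vectors. If an old tree has top level $t$, its top set $U$ has size at most $\lambda2^t$. For requests with $t<i$, solve all the problems directly on $U$. This takes at most $2\ell^2(W/2^i)^2$ calls of size at most $\lambda2^i$.

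*Grouping the other problems.* List the remaining requests in a depth-first order of their seeds in the old forest. The requests below any old node are then consecutive.

For $i\le j\le d$, cut this list into consecutive segments of length $2^{j-i}$, the last possibly shorter. A *$j$-class* is a nonempty intersection of a segment with the requests below an old node of level $j$. Each such intersection begins at the left end of one of the two intervals that define it. By Lemma 3.1, there are at most $4\ell^2W/2^j$ classes.

Likewise, cut the list of reward vectors into $W/2^j$ consecutive *$j$-groups* of length $2^{j-i}$. For each $j$-class and each $j$-group, consider problem $(\bar B,\bar y)$. Here $\bar B$ is the union of the requests in the class, and $\bar y$ is the sum of the vectors in the group, with $(j-i)/(2\ell)$ added to every coordinate. For $j=i$, these are exactly the problems we want to solve.

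*The minimizers are small.* Take the set of the old node that defines the class. Adjoin to it, for each request in the class, a superset of cost at most $2\lambda2^i$ inside the home. Each of these supersets meets the old node's set in a seed. By (3.4), the resulting set $S_0\supseteq\bar B$ satisfies
$$c_\beta(S_0)\le2\lambda2^j+2^{j-i}\cdot2\lambda2^i=4\lambda2^j.$$
The rewards in the group total at most $32\cdot2^j$, and the added reward is at most $1/2$ per element. Comparing any minimizer $T$ with $S_0$ gives
$$\tfrac12|T|\le c_\beta(T)-\tfrac12|T|\le4\lambda2^j+32\cdot2^j.$$
Hence $|T|\le10\lambda2^j$.

*The minimizers are nested.* If $j$ is below the top level of the tree, the class and group lie in a unique $(j+1)$-class and $(j+1)$-group. Let $(\bar B',\bar y')$ be the corresponding problem, and let $T'$ be any minimizer for it. Then $\bar B\subseteq\bar B'$, and $\bar y<\bar y'$ in every coordinate.

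If a minimizer $T$ of $(\bar B,\bar y)$ were not contained in $T'$, then (3.6) would give
$$c_\beta(T'\cup T)-c_\beta(T')\le\bar y(T\setminus T')<\bar y'(T\setminus T').$$
This contradicts the choice of $T'$.

We may therefore solve the problems in decreasing order of $j$. At the top level of a tree we minimize inside $U$. At each lower level we minimize inside the set $T'$ already found. There are at most $4\ell^2(W/2^j)^2$ calls at level $j$, each of size at most $20\lambda2^j$. Summing their squared sizes over $j$ gives $W^2\ell^{O(1)}$. ∎

## Appendix B: Proof of Lemma 3.3

Let $U$ be the home of the node. For nonempty $X\subseteq U$, define
$$\rho(X)=\min_{X\subseteq S\subseteq U}c_\beta(S),\qquad \rho(X\mid B)=\rho(X\cup B)-\rho(B).$$
The function $\rho$ is nondecreasing. Applying submodularity to two minimizing supersets shows that it is intersecting submodular. In particular, $\rho(X\mid B)$ is nonnegative and does not increase as the nonempty set $B$ grows. We use two further facts.

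First, suppose that $B$ meets $K$, and let $S$ attain $\rho(B)$. By (3.5),
$$\rho(K\mid B)\le c_\beta(S\cup K)-c_\beta(S)\le c_\beta(K)-c_\beta(K\cap S)\le2w(K\setminus B).\tag{B.1}$$

Second, if $v\in U$ and $\rho(\{v\}\mid B)<y_v$, then every minimizer $T$ of problem $(B,y)$ contains $v$. Indeed, suppose that $v\notin T$, and let $S$ attain $\rho(B\cup\{v\})$. Then
$$c_\beta(T\cup S)-c_\beta(T)\le c_\beta(S)-c_\beta(S\cap T)\le\rho(\{v\}\mid B)<y(S\setminus T),$$
a contradiction.

For the analysis only, regard the set of the node as becoming $U$ when it overflows. With this convention, a stage $j$ that begins with $B$ always absorbs every drawn element $v\in U$ with $\rho(\{v\}\mid B)<32\cdot2^j$.

Consider one sweep, conditional on everything before it. Let $B_j$ be the set at the start of stage $j$, and put $k=w(K\setminus B_i)$. Define
$$A_i=K\setminus B_i,\qquad A_{j-1}=\{v\in A_j:\rho(\{v\}\mid B_{j-1})<32\cdot2^{j-1}\}\quad(1\le j\le i).$$
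By (B.1), every $v\in A_i$ has $\rho(\{v\}\mid B_i)\le2k<32\cdot2^i$. Thus, for every $j$, all elements of $A_j$ drawn in stage $j$ are absorbed.

Fix $j\ge1$ and condition on the history before stage $j$. Put $R=W/2^j$, and let $X_s$ consist of the elements of $A_j$ among the first $s$ draws. Since $B_j\cup X_s\subseteq B_{j-1}$,
$$\begin{aligned}
\mathbb E\,\rho(X_R\mid B_j)
&=\sum_{s=0}^{R-1}\sum_{v\in A_j}\frac{w_v}{W}\,\mathbb E\,\rho(\{v\}\mid B_j\cup X_s)\\
&\ge2^{-j}\,\mathbb E\sum_{v\in A_j}w_v\,\rho(\{v\}\mid B_{j-1}).
\end{aligned}\tag{B.2}$$
Also, because $X_R\subseteq K$,
$$\rho(X_R\mid B_j)=\rho(K\mid B_j)-\rho(K\mid B_j\cup X_R)\le\rho(K\mid B_j)-\rho(K\mid B_{j-1}).$$
Every $v\in A_j\setminus A_{j-1}$ has $\rho(\{v\}\mid B_{j-1})\ge16\cdot2^j$. Therefore
$$\mathbb E\,w(A_j\setminus A_{j-1})\le\tfrac1{16}\,\mathbb E\big[\rho(K\mid B_j)-\rho(K\mid B_{j-1})\big].$$
Summing over $j$ and using (B.1) gives $\mathbb E\,w(A_0)\ge7k/8$.

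Stage $0$ makes $W$ draws, so it draws each element of $A_0$ with probability at least $1-1/e$. The sweep thus absorbs expected weight at least $(1-1/e)\,7k/8\ge k/2$ from $K\setminus B_i$.

After $\ell$ sweeps, the expected weight of the part of $K$ still outside the set is at most $W2^{-\ell}$. This weight is a nonnegative integer, so Markov's inequality finishes the proof. ∎

## Appendix C: Proof of Lemma 3.4

*Costs.* We prove (S2) by induction on the level. A new leaf of level $i$ starts with cost at most $2\cdot2^i$. A parent of level $i$ starts with one set, or with the union of two intersecting sets, of level $i-1$. Its initial cost is therefore at most $130\ell^4\,i\,2^i$.

During the sweeps, a node pays at most $(96\ell^4+32)2^i$, including the payment that makes it overflow. In both cases its final cost is at most $130\ell^4(i+1)2^i$. Parents created in step 4 satisfy the same bound.

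*Only children.* Let $Y$ be the sum of all reward vectors in the sweeps at level $i$. Each stage has total reward $32W$, so
$$Y(V)\le32\ell^2W.$$
A node with final set $B$ has paid at most $Y(B)$. In particular, no node overflows at level $d$, so no higher level is created.

Suppose that $u$ overflowing nodes of level $i$ remain unpaired. Each has a set $B$ with $Y(B)>96\ell^42^i$. By maximality of the pairing, those from one old tree have disjoint sets inside its top set. Lemma 3.1, applied to the old scaffold, now gives
$$u\cdot96\ell^42^i\le3\ell^2\,Y(V)\le96\ell^4W.$$
Hence $u\le W/2^i$. These are the only nodes that become only children, so (S1) holds. Step 4 ensures (S3).

*Load.* In step 1, the set $\{s\}$ is a request of level $i$, because it lies in the set of its old leaf, whose cost at scale $\beta$ is at most $2\lambda2^i$. In step 2, the current set of a node is a request: it contains the seed of one of its leaves and has cost at most $\lambda2^i$.

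The counting argument of Lemma 3.1 bounds the number of requests at each level. Lemma 3.2 therefore applies. It is used $O(\ell^3)$ times, giving load $W^2\ell^{O(1)}$.

*Targets.* Suppose that the old scaffold is good, and let $K$ be a target whose seed has level $i$. The home of this seed contains $K$, and (3.5) gives $c_\beta(K)\le2^{i+1}$. The seed therefore becomes a new leaf.

Follow its ancestors until the first one that does not overflow. Each meets $K$, has a home containing $K$, and has level at least $i$. By Lemma 3.3 and a union bound over at most $\ell$ levels, the last of these nodes contains $K$ except with probability $\ell W2^{-\ell}$. Step 4 can only enlarge the top set above it. A union bound over at most $W$ targets completes the proof. ∎
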